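\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Uniformly disconnected Julia sets via Montel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fletcher and Vellis proved that a totally disconnected Julia set of a hyperbolic uniformly quasiregular map of $\S^n$, $n\geq 2$, is uniformly disconnected. We give a short proof whose only analytic tool is Montel's theorem for quasiconformal maps. It needs neither uniform perfectness, nor quasisymmetry, nor any information about Fatou components. Without assuming hyperbolicity, the same proof applies to every compact, totally disconnected, forward invariant subset of the Julia set that avoids the post-branch set.
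\end{abstract}

\maketitle

\section{Introduction}

A set is uniformly disconnected if each of its points can be enclosed, at each scale, in a piece of at most that size which is separated from the rest of the set by a gap of comparable size. The notion is due to David and Semmes \cite{DS}, who showed that, together with uniform perfectness, it characterizes the compact subsets of $\R^n$ that are quasisymmetrically equivalent to the middle-third Cantor set $\mathcal{C}$.

Hyperbolic dynamical systems produce many such sets. Ha\"issinsky and Pilgrim \cite{HP12} noted that a Cantor Julia set of a hyperbolic rational map is quasisymmetrically equivalent to $\mathcal{C}$; see also Shiga \cite{Sh} for the quasiconformal type of its complement. In higher dimensions the role of rational maps is played by uniformly quasiregular (UQR) maps. Fletcher and Vellis defined hyperbolicity for these maps and proved the following result \cite[Theorem 1.1]{FV}, of which this paper gives a simpler proof.

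\begin{theorem}[Fletcher--Vellis]\label{thm:main}
Let $f:\S^n\to\S^n$, $n\geq 2$, be a hyperbolic UQR map whose Julia set $J(f)$ is totally disconnected. Then $J(f)$ is uniformly disconnected.
\end{theorem}

Since $J(f)$ is also uniformly perfect \cite{FN}, it is then quasisymmetrically equivalent to $\mathcal{C}$. Maps satisfying the hypotheses exist in every dimension \cite{FV}, even among maps of polynomial type \cite{Ni}. The results of \cite{FV} on realizing a given Cantor set as a Julia set are independent of Theorem \ref{thm:main} and are not considered here.

The proof in \cite{FV} has two parts. One shows that $J(f)$ is quasi-self-similar, using the classification of stable Fatou components \cite{HMM}, the blowing-up property of Julia sets and the egg-yolk principle \cite[Theorem 11.14]{He}. The other deduces uniform disconnectedness from quasi-self-similarity, using the uniform perfectness theorem of \cite{FN}, a homeomorphism with $\mathcal{C}$ and estimates for diameters and distances under quasisymmetric maps.

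None of these ingredients is needed below. We pull back a ball of fixed size along the orbit of a point $x$, and take as our $m$-th scale the distance $\rho_m$ from $x$ to the boundary of the $m$-th pullback. The scales become arbitrarily small by the very definition of the Julia set, so the Fatou components play no part. Diameters and gaps are each compared with $\rho_m$, and never with one another, so we need no lower bounds on diameters and hence no uniform perfectness. Both comparisons come from a single consequence of Montel's theorem, applied once to $f^m$ and once to its inverse branch.

As the argument uses so little, it proves a more general statement at no extra cost. Here $\mathcal{P}(f)$ is the post-branch set of $f$.

\begin{theorem}\label{thm:general}
Let $f:\S^n\to\S^n$, $n\geq 2$, be a non-injective UQR map. If $X\subset J(f)\setminus\mathcal{P}(f)$ is compact and totally disconnected, and $f(X)\subset X$, then $X$ is uniformly disconnected.
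\end{theorem}

The principle of moving between small scales and a fixed scale by iterates of bounded distortion is classical. It goes back to Sullivan \cite{Su}, is known as the conformal elevator (see \cite{HP09}), and also underlies \cite{FV}, where a partition of $J(f)$ is likewise pulled back to produce the separating sets. Lemma \ref{lem:dist} is classical as well. Our contribution is the direct route from these ideas to the theorem.

Section \ref{sec:prelims} contains the definitions and the distortion lemma, and section \ref{sec:proof} contains the proofs of Theorems \ref{thm:main} and \ref{thm:general}.

\section{Preliminaries}\label{sec:prelims}

Throughout, $n\geq 2$ and $\S^n=\R^n\cup\{\infty\}$ carries the chordal metric. The notation $B(x,r)$ always means an open Euclidean ball in $\R^n$.

\subsection{Quasiregular maps}

A continuous map $h\in W^{1,n}_{\mathrm{loc}}(D,\R^n)$ on a domain $D\subset\R^n$ is \emph{$K$-quasiregular} if, almost everywhere, its Jacobian $J_h$ satisfies
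\[ K^{-1}\max_{|v|=1}|h'v|^n\leq J_h\leq K\min_{|v|=1}|h'v|^n. \]
The definition is unaffected by composition with orientation-preserving M\"obius maps, and in this way it extends to $\S^n$. An injective $K$-quasiregular map is \emph{$K$-quasiconformal}, and then so is its inverse. See \cite{Ri,Va} for these basic facts. The one further result we use is the quasiconformal form of Montel's theorem.

\begin{theorem}[{\cite[Theorem 19.2]{Va}}]\label{thm:montel}
Fix $K\geq 1$, $s>0$ and a domain $D\subset\R^n$. Consider a family of $K$-quasiconformal maps of $D$ into $\S^n$, each of which omits two points, possibly depending on the map, at chordal distance at least $s$. Then the family is equicontinuous, and so normal by the Arzel\`a--Ascoli theorem.
\end{theorem}

Rescaling gives a qualitative form of Gehring's distortion theorem; compare \cite[Theorem 18.1]{Va}.

\begin{lemma}\label{lem:dist}
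Fix $n$ and $K$. For every $\lambda>0$ there is $\tau(\lambda)\in(0,1)$ such that, whenever $h:D\to D'$ is a $K$-quasiconformal homeomorphism between bounded domains in $\R^n$ and $a\in D$,
\[ h\Big(B\big(a,\tau(\lambda)\dist(a,\partial D)\big)\Big)\subset B\big(h(a),\lambda\dist(h(a),\partial D')\big). \]
\end{lemma}

\begin{proof}
Each of the maps
\[ u\mapsto\frac{h\big(a+\dist(a,\partial D)\,u\big)-h(a)}{\dist(h(a),\partial D')},\qquad u\in B(0,1), \]
is $K$-quasiconformal, fixes $0$, and omits both $\infty$ and a point of the unit sphere. By Theorem \ref{thm:montel}, the family of all these maps is equicontinuous at $0$, which is the assertion.
\end{proof}

\subsection{UQR mappings}

A map $f:\S^n\to\S^n$ is \emph{UQR} if all its iterates $f^m$ are $K$-quasiregular for one and the same $K$. Its \emph{Julia set} $J(f)$ consists of the points having no neighbourhood on which the iterates form a normal family. This set is compact. Also $f(J(f))\subset J(f)$, because normality of the iterates near $f(x)$ implies their normality near $x$.

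\begin{definition}[\cite{FV}]
Let $f$ be a non-injective UQR map, and let $\mathcal{B}(f)$ be the set of points at which $f$ is not a local homeomorphism. The \emph{post-branch set} $\mathcal{P}(f)$ is the closure of $\bigcup_{m\geq 0}f^m(\mathcal{B}(f))$, and $f$ is \emph{hyperbolic} if $J(f)\cap\mathcal{P}(f)=\emptyset$.
\end{definition}

By continuity, $f(\mathcal{P}(f))\subset\mathcal{P}(f)$. Moreover $\mathcal{P}(f)\neq\emptyset$, since otherwise $f$ would be a covering of the simply connected space $\S^n$, and so injective.

\subsection{Uniform disconnectedness}

A metric space $X$ is \emph{uniformly disconnected} if there is $c\geq 1$ such that every $x\in X$ lies, for each $r\in(0,\diam X)$, in a set $E\subset X$ with
\[ \diam E\leq r\qquad\text{and}\qquad\dist(E,X\setminus E)\geq r/c. \]
An $L$-bi-Lipschitz change of metric preserves this property, with $c$ replaced by $L^2c$.

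Recall also that a compact, totally disconnected metric space has a base of sets that are both open and closed. It can therefore be partitioned into finitely many compact sets of arbitrarily small diameter.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}

Theorem \ref{thm:main} is the case $X=J(f)$ of Theorem \ref{thm:general}. To prove the latter, we first attach a sequence of scales to each point of $X$, and then find a well separated piece of $X$ at each of these scales.

Let $f$ and $X$ be as in Theorem \ref{thm:general}, with all iterates of $f$ being $K$-quasiregular. Conjugating by a rotation of $\S^n$ and then by a dilation of $\R^n$, we may assume that
\begin{equation}\label{eq:norm}
\infty\in\mathcal{P}(f)\qquad\text{and}\qquad\overline{B(y,1)}\cap\mathcal{P}(f)=\emptyset\quad\text{for all }y\in X.
\end{equation}
Now $X$ is a compact subset of $\R^n$, and its Euclidean metric is bi-Lipschitz equivalent to its original chordal metric. We use the Euclidean metric from here on.

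Given $x\in X$ and $m\geq 0$, let $B_m=B(f^m(x),1)$, let $D_m$ be the component of $f^{-m}(B_m)$ containing $x$, and put
\[ \rho_m=\dist(x,\partial D_m). \]
In particular, $\rho_0=1$.

\begin{lemma}\label{lem:scales}
Each $D_m$ is a bounded domain in $\R^n$, and $f^m:D_m\to B_m$ is a $K$-quasiconformal homeomorphism. Moreover, $\inf_m\rho_m=0$.
\end{lemma}

\begin{proof}
Suppose $f^m(z)\in\overline{B_m}$. By \eqref{eq:norm} and the forward invariance of $\mathcal{P}(f)$, none of the points $z,f(z),\dots,f^m(z)$ lies in $\mathcal{P}(f)$. Thus $z\neq\infty$, and $f^m$ is a local homeomorphism at $z$. It follows that the compact set $f^{-m}(\overline{B_m})$ lies in $\R^n$, and that $f^m:f^{-m}(B_m)\to B_m$ is a proper local homeomorphism, hence a covering. As $B_m$ is simply connected, $D_m$ is mapped homeomorphically onto it.

If $\rho=\inf_m\rho_m$ were positive, all iterates of $f$ would be $K$-quasiconformal on $B(x,\rho)$, with values in the bounded set $\{z:\dist(z,X)<1\}$. They would form a normal family by Theorem \ref{thm:montel}, contrary to $x\in J(f)$.
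\end{proof}

We next make some choices that do not depend on $x$ or $m$. With $\tau$ as in Lemma \ref{lem:dist}, partition $X$ into finitely many compact \emph{pieces} of diameter less than $\tau(1/2)$. Distinct pieces are a positive distance apart, $f$ is uniformly continuous on $\S^n$, and $f(X)\subset X$. Hence there is $\gamma>0$ such that, for every $y\in X$,
\begin{enumerate}[(a)]
\item $X\cap B(y,\gamma)$ is contained in the piece containing $y$;
\item $f(B(y,\gamma))\subset B(f(y),1)$.
\end{enumerate}
Set $t=\tau(\gamma)/2$.

\begin{lemma}\label{lem:pieces}
Let $x\in X$ and $m\geq 0$, let $A$ be the piece containing $f^m(x)$, and let
\[ E_m=\{z\in X\cap D_m:f^m(z)\in A\}, \]
so that $x\in E_m$. Then:
\begin{enumerate}[(i)]
\item $E_m\subset B(x,\rho_m/2)$;
\item $\dist(E_m,X\setminus E_m)\geq t\rho_m$;
\item $\rho_{m+1}\geq t\rho_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A\subset B(f^m(x),\tau(1/2))$. So (i) follows from Lemma \ref{lem:dist}, applied at the point $f^m(x)$ to the inverse of $f^m:D_m\to B_m$.

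Let $z\in E_m$. Then $\dist(z,\partial D_m)\geq\rho_m/2$ by (i), while $\dist(f^m(z),\partial B_m)\leq 1$. Thus $B(z,t\rho_m)\subset D_m$, and Lemma \ref{lem:dist}, applied at $z$ to $f^m:D_m\to B_m$, gives
\begin{equation}\label{eq:forward}
f^m\big(B(z,t\rho_m)\big)\subset B(f^m(z),\gamma).
\end{equation}
If $w\in X\cap B(z,t\rho_m)$, then $w\in D_m$, and $f^m(w)\in X\cap B(f^m(z),\gamma)\subset A$ by \eqref{eq:forward} and (a). Hence $w\in E_m$, which proves (ii).

Finally, \eqref{eq:forward} with $z=x$ and (b) show that $f^{m+1}$ maps $B(x,t\rho_m)$ into $B_{m+1}$. This ball is connected and contains $x$, so it lies in $D_{m+1}$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $x\in X$ and $0<r<\diam X$. By Lemma \ref{lem:scales}, there is a least $m\geq 0$ with $\rho_m\leq r$. If $m\geq 1$, then $\rho_m\geq t\rho_{m-1}>tr$ by Lemma \ref{lem:pieces}(iii). If $m=0$, then $\rho_m=1>r/\diam X$. In either case, parts (i) and (ii) of Lemma \ref{lem:pieces} show that the set $E_m\ni x$ satisfies
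\[ \diam E_m\leq\rho_m\leq r\qquad\text{and}\qquad\dist(E_m,X\setminus E_m)\geq t\rho_m\geq r/c, \]
where $c=t^{-1}\max\{t^{-1},\diam X\}$ is independent of $x$ and $r$.
\end{proof}

\end{document}
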